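\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of the Bow Asymptotics]{Instantons on multi-Taub-NUT Spaces:\\
A Short Proof of the Bow Asymptotics}
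\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Up transform turns a solution of a bow representation into an
anti-self-dual connection on a multi-Taub-NUT space. Cherkis,
Larra\'in-Hubach, and Stern showed that this connection has finite action,
and determined its rank and its form at infinity.

We give a short, self-contained proof of these results. It bounds all
derivatives of the error term at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perspective}
The ADHM construction \cite{ADHM}, Nahm's construction of monopoles
\cite{Nahm}, and the construction of Kronheimer and Nakajima on ALE spaces
\cite{KN} all obtain a connection from the cokernels of a family of injective
operators. Anti-self-duality is then a matter of algebra. The behavior at
infinity requires analysis, particularly when the Nahm matrices have poles.
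For $SU(2)$ monopoles this analysis is due to Hitchin \cite{Hitchin}, who
compared the cokernel with explicit solutions concentrated at the poles.
Related work was done by Nye \cite{Nye} for calorons, and by Charbonneau and
Nagy \cite{CN} for monopoles with arbitrary symmetry breaking.

On multi-Taub-NUT spaces the corresponding construction is the {\em Up
transform} of Cherkis \cite{Ch10,Ch11}, who also proved that it yields
anti-self-dual connections. Their finite action, rank, and asymptotic form
were established by Cherkis, Larra\'in-Hubach, and Stern \cite{CLS}. We know
of no other proof of these results, and our aim is to give a simpler one.

\subsection{Main Results}
The multi-Taub-NUT space $\cM$ with distinct centers
$\nu_1,\dots,\nu_k\in\IR^3$ has the metric
\[
V\,d\vec t\,^2+\frac{\hat\eta^2}{V},\qquad
V=\ell+\sum_{\sigma=1}^k\frac1{2r_\sigma},\qquad
r_\sigma=|\vec t-\nu_\sigma|,\qquad \hat\eta=d\tau+\eta .
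\]
Put $r=|\vec t\,|$. Let $\mathcal C\subset\IR^3$ be a circular cone of any
fixed half-angle less than $\pi$, and let $(\alpha,\beta)$ be polar angles
about its axis. The Dirac potential
\[
\omega=-\sin^2(\alpha/2)\,d\beta
\quad\text{satisfies}\quad
d\omega=*_3\,d\frac1{2r},\qquad |\omega|=\frac{\tan(\alpha/2)}{2r}.
\]
Over the part of $\mathcal C$ where $r$ is large we choose the fiber
coordinate $\tau$ so that $\eta=\sum_\sigma\eta_\sigma$, where $\eta_\sigma$
is $\omega$ translated to $\nu_\sigma$.

A bow representation involves points $0<p_1<\dots<p_k<\ell$, a further finite
set $\Lambda\subset[0,\ell)$, and a rank function $R(s)$. Let $(\cE,A)$ be the
Up transform of a solution of this representation that is Without Abelian
Factors (WAF). These terms are recalled below. Set
\[
\hat m_\lambda=R(\lambda+)-R(\lambda-)+\#\{\sigma: p_\sigma<\lambda\},
\qquad \lambda\in\Lambda .
\]
We prove Theorems 1 and 2 of \cite{CLS} in the following form.

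\begin{theo}\label{Thm:Rank}
The bundle $\cE$ has rank $|\Lambda|$.
\end{theo}

\begin{theo}\label{Thm:Main}
The curvature of $A$ is $O(r^{-2})$, and hence lies in $L^2$. Over
$\mathcal C$, for large $r$, there is a unitary frame of $\cE$ in which
\begin{equation}\label{Eq:Main}
A=-\ii\,\diag_{\lambda\in\Lambda}
\left(\Big(\lambda+\frac{\hat m_\lambda}{2r}\Big)\frac{\hat\eta}{V}
-\hat m_\lambda\,\omega\right)+O(r^{-2}).
\end{equation}
In particular,
\begin{align}
A\Big(\frac{\p}{\p\tau}\Big)
&=-\ii\,\diag\frac{\lambda+\frac{\hat m_\lambda}{2r}}{V}+O(r^{-2})
&&\text{throughout }\mathcal C,\label{Eq:Atau}\\
A\Big(\frac{\p}{\p t_j}\Big)&=O(r^{-2})
&&\text{within any fixed distance of the axis.}\label{Eq:At}
\end{align}
Each error term remains $O(r^{-2})$ after any number of differentiations. The
constants do not depend on the direction of the axis.
\end{theo}

Since the axis is arbitrary, the local frames in which both \eqref{Eq:Atau}
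and \eqref{Eq:At} hold cover the end of $\cM$. The words ``local frame'' in
\cite[Thm.~2]{CLS} have to be read in some such way, because \eqref{Eq:At}
generally fails in every frame over an entire cone (Remark~\ref{Rem:Cone}).
The statement valid on cones is \eqref{Eq:Main}, which is the form used in
\cite[Sec.~6.3]{CLS}.

The proof rests on one observation. For large $r$ the fiber of $\cE$ has an
explicit approximate basis $\Psi$, with one element concentrated at each
$\lambda$, and a true unitary basis $U=\Psi+O(r^{-1})$. Once the phase of each
element is normalized at its own point $\lambda$, every horizontal derivative
gains a factor $r^{-1}$, {\em including the derivative along the circle
fiber}. Therefore
\[
U^\dagger dU=\Psi^\dagger d\Psi+O(r^{-2}),
\]
with no cancellation to be found, and $\Psi^\dagger d\Psi$ is an elementary
integral. This replaces the separate estimates of Gram matrices, commutators,
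and derivatives of projections in \cite[Sec.~5.2]{CLS}, and it treats the four
components of $A$ together.

The two longest preparatory steps of \cite{CLS} also shorten. The regularity
of the Nahm matrices at a pole, obtained in \cite[Sec.~3.3]{CLS} by a
bootstrap, follows from a single integration (Lemma~\ref{Lem:Pole}). The rank,
obtained in \cite[Sec.~4.2]{CLS} from the asymptotics of solutions of singular
ODEs and a system of matching spaces, follows from a count for scalar
operators (Theorem~\ref{Thm:Index}).

Several ingredients are borrowed. The approximate solutions are those of
\cite{Hitchin} and \cite[Sec.~5.2]{CLS}. Lemma~\ref{Lem:Energy} and the lower
bound in Lemma~\ref{Lem:Green} are in substance the estimates of
\cite[Sec.~5.1]{CLS}. Diagonalizing the linearized equations at a Nahm pole by
the Clebsch--Gordan rule is standard; see \cite{MW}. So are computing an index
by discarding compact terms, and counting orders as in a symbol calculus.
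Apart from the definition of the transform, everything we take from these
sources is proved below. We do not use anti-self-duality, and we do not revisit
the Chern numbers computed in \cite[Sec.~6]{CLS}.

\subsection*{Outline}
Sections~\ref{Sec:Bow} and~\ref{Sec:Data} recall bows and their data, and
bound the Nahm matrices near their poles. Section~\ref{Sec:Up} defines the Up
transform and proves Theorem~\ref{Thm:Rank}. Section~\ref{Sec:Conn} proves
Theorem~\ref{Thm:Main}.

\section{Bow Representations}\label{Sec:Bow}
Let $s$ be the coordinate on the circle $\IR/\ell\mathbb Z$. Cutting at the
points $p_\sigma$ gives the $k$ closed intervals of the bow, and each
$p_\sigma$ becomes two endpoints $p_\sigma-$ and $p_\sigma+$. The points of
$\Lambda$, which are distinct from the $p_\sigma$, divide these intervals into
{\em subintervals}. A {\em representation} assigns to each closed subinterval
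a Hermitian bundle $E$ of rank $R(s)\ge0$. Put
\[
\Delta_\lambda=R(\lambda+)-R(\lambda-),\qquad m_\lambda=|\Delta_\lambda| ,
\]
and split $\Lambda=\Lambda^+\cup\Lambda^-\cup\Lambda^0$ according to the sign
of $\Delta_\lambda$. At each $\lambda$ the smaller of the two fibers is
identified isometrically with a subspace of the larger. This subspace holds
the {\em continuing} components. Its orthogonal complement, of dimension
$m_\lambda$, holds the {\em terminating} components. Each
$\lambda\in\Lambda^0$ also carries a space $W_\lambda=\IC$.

The midpoint of a subinterval divides it into two {\em half-intervals}. Each
half-interval has one end $s_0$ at a $p$- or $\lambda$-point, and on it we
write $x=s-s_0$. We call it {\em singular} if $s_0\in\Lambda^\pm$ and it lies
on the side of larger rank.

\section{Bow Data}\label{Sec:Data}

\subsection{Spinors}
Let $\cS=\IC^2$, let $\gamma_1,\gamma_2,\gamma_3$ be the Pauli matrices
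($\gamma_j=\ii\,\mathbf e_j$ in \cite{CLS}), and put $\gamma_0=\ii$. The index
$j$ runs over $1,2,3$ and the index $a$ over $0,1,2,3$. Inner products are
antilinear in the first argument. For a triple $Y_j$ write
$\slashed Y=\sum_j\gamma_j\otimes Y_j$. For an endomorphism $M$ of
$\cS\otimes\IC^N$ write
\[
\Re M=\tfrac14\sum_a\gamma_a^\dagger M\gamma_a
=\tfrac12\,1_\cS\otimes\operatorname{tr}_\cS M,\qquad \Im M=M-\Re M .
\]
If $M\ge0$, then $\Re M\ge0$. The {\em charge conjugate} of
$B=\left(\begin{smallmatrix}B_1\\B_2\end{smallmatrix}\right)$ is
$B^c=\left(\begin{smallmatrix}-B_2^\dagger\\B_1^\dagger\end{smallmatrix}\right)$.

Let $J_j$ and $J_j'$ be Hermitian generators of $su(2)$, normalized by
$[J_1,J_2]=\ii J_3$, in the irreducible representations of spins $n$ and $n'$.
By the Clebsch--Gordan rule, $\sum_jJ'_j\otimes J_j$ equals
$\frac12\big(N(N+1)-n(n+1)-n'(n'+1)\big)$ on the summand of spin $N$. We need
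the cases $n'=\frac12$ and $n'=1$:
\begin{align}
&\slashed J\text{ has the eigenvalues $n$ and $-n-1$, of multiplicities
$2n+2$ and $2n$;}\label{Eq:CG1}\\
&\text{for $n'=1$, the eigenvalues of $\textstyle\sum_jJ_j'\otimes J_j$ lie in
$\{n,-1,-n-1\}$.}\label{Eq:CG2}
\end{align}

\subsection{Moment Map Equations and Nahm Poles}
Bow data consist of a unitary connection on $E$, Hermitian endomorphisms
$T_1,T_2,T_3$ of $E$, and linear maps
\[
Q_\lambda:W_\lambda\to\cS\otimes E_\lambda\quad(\lambda\in\Lambda^0),\qquad
B_\sigma:E_{p_\sigma+}\to\cS\otimes E_{p_\sigma-}.
\]
We always work in parallel unitary frames. The connection is then $d/ds$,
denoted by a prime, and the splitting into continuing and terminating
components extends away from $\lambda$.

On a singular half-interval ending at $\lambda$, we are given generators $J_j$
that act irreducibly, with spin $n=(m_\lambda-1)/2$, on the terminating
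components and by zero on the continuing ones ($J_j=\ii\rho_j/2$ in
\cite{CLS}). On the other half-intervals put $J_j=0$. The only regularity
assumed is that, on every half-interval,
\begin{equation}\label{Eq:Pole}
u_j:=T_j+J_j/x\in L^2 .
\end{equation}
The data form a {\em solution} if they satisfy the moment map equations
\begin{gather}
\ii T_1'=[T_2,T_3]\ \text{ and its cyclic permutations, inside each
subinterval},\label{Eq:Nahm}\\
\text{the continuing block of $T_j$ is continuous at each
}\lambda\in\Lambda^\pm,\label{Eq:Cont}\\
\slashed T(\lambda+)-\slashed T(\lambda-)=-\Im Q_\lambda Q_\lambda^\dagger
\quad\text{for }\lambda\in\Lambda^0,\label{Eq:Jump}\\
\slashed T(p_\sigma-)-\slashed\nu_\sigma=\Im B_\sigma B_\sigma^\dagger,\qquad
\slashed T(p_\sigma+)-\slashed\nu_\sigma=-\Im B^c_\sigma B_\sigma^{c\dagger}.
\label{Eq:Ends}
\end{gather}
The boundary values here exist, since by \eqref{Eq:Pole} and \eqref{Eq:Nahm}
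the blocks concerned have integrable derivatives. We fix a solution from now
on.

\begin{lemma}\label{Lem:Pole}
The functions $u_j$ are bounded.
\end{lemma}

\begin{proof}
Let the half-interval be $0<x\le\delta$; the case $x<0$ is the same. In terms
of $u=(u_1,u_2,u_3)$, equation \eqref{Eq:Nahm} reads
\[
u'=\frac{Ku}{x}+q,\qquad (Ku)_1=\ii[J_2,u_3]-\ii[J_3,u_2],\qquad
q_1=-\ii[u_2,u_3],
\]
with cyclic permutations. By \eqref{Eq:Pole}, $q\in L^1$. Moreover
$K=\sum_jJ_j'\otimes\operatorname{ad}J_j$, where
$(J'_j)_{il}=-\ii\epsilon_{jil}$ are the generators of spin one. So $K$ is
Hermitian and, by \eqref{Eq:CG2}, has no eigenvalue in $(-1,0)$. The
components of $u$ and $q$ in the $\kappa$-eigenspace satisfy
$(x^{-\kappa}u_\kappa)'=x^{-\kappa}q_\kappa$. Hence
\[
u_\kappa(x)=
\begin{cases}
(x/\delta)^\kappa u_\kappa(\delta)-\int_x^\delta(x/z)^\kappa q_\kappa(z)\,dz,
&\kappa\ge0,\\[3pt]
Cx^\kappa+\int_0^x(x/z)^\kappa q_\kappa(z)\,dz,&\kappa\le-1.
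\end{cases}
\]
In both integrals $(x/z)^\kappa\le1$, so both are bounded by $\|q\|_{L^1}$.
Finally $C=0$, because $u\in L^2$.
\end{proof}

\subsection{The Small Representation}\label{Sec:Small}
The small representation has $R\equiv1$ and no $\lambda$-points. Its solutions
consist of a connection $d/ds+\ii t_0$, a constant vector $\vec t$, and
spinors $b_\sigma\in\cS$ with
\begin{equation}\label{Eq:Small}
b_\sigma b_\sigma^\dagger=r_\sigma+(\slashed t-\slashed\nu_\sigma),
\quad\text{equivalently}\quad
b^c_\sigma b_\sigma^{c\dagger}=r_\sigma-(\slashed t-\slashed\nu_\sigma).
\end{equation}
A gauge transformation $g=e^{\ii\theta(s)}$ has $g(0)=1$ and may jump at the
$p$-points. It acts by
\[
t_0\mapsto t_0+\theta',\qquad
b_\sigma\mapsto g(p_\sigma-)^{-1}g(p_\sigma+)\,b_\sigma .
\]
The action is free, and the quotient is $\cM$, with the metric induced by
$\int\sum_a\delta t_a^2\,ds+\sum_\sigma|\delta b_\sigma|^2$. Every solution is
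equivalent to one with $t_0=0$. We may therefore write $\cM=\cP/\cG$, where
$\cP$ is the finite-dimensional manifold of solutions with $t_0$ constant on
the whole circle, and $\cG$ consists of those $g$ for which $\theta'$ is such
a constant (compare \cite{GRG}).

Away from the centers, define $\cG$-invariant vector fields $X_0,\dots,X_3$ by
\begin{equation}\label{Eq:X}
X_at_{a'}=\delta_{aa'},\qquad X_ab_\sigma=\frac{\gamma_ab_\sigma}{2r_\sigma}.
\end{equation}
They preserve \eqref{Eq:Small}, so they are tangent to $\cP$. Since
$|b_\sigma|^2=2r_\sigma$, they are mutually orthogonal with squared length
$V$. An arbitrary infinitesimal gauge transformation $\theta$ moves $t_0$ by
$\theta'$ and $b_\sigma$ by $\ii\,\delta_\sigma b_\sigma$, where
$\delta_\sigma$ is the jump of $\theta$ at $p_\sigma$. Its inner product with
$X_0$ is $\int\theta'ds+\sum_\sigma\delta_\sigma=0$. Its inner product with
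$X_j$ vanishes because $b_\sigma^\dagger\gamma_jb_\sigma$ is real. Thus the
$X_a$ span the horizontal distribution. {\em From now on, one-forms on $\cP$
are evaluated on horizontal vectors only.}

In a suitable basis of $\cS$, the unit spinor
$\zeta(\vec t\,)=(\cos\frac\alpha2,e^{\ii\beta}\sin\frac\alpha2)$ satisfies
\begin{equation}\label{Eq:Zeta}
\slashed t\zeta=r\zeta,\qquad \slashed t\zeta^c=-r\zeta^c,\qquad
\zeta^\dagger d\zeta=-\ii\omega,\qquad \zeta^{c\dagger}d\zeta^c=\ii\omega .
\end{equation}
Over $\mathcal C$, for large $r$, write
$b_\sigma=e^{-\ii\varphi_\sigma}\sqrt{2r_\sigma}\,\zeta(\vec t-\nu_\sigma)$.
Taking the imaginary part of $b_\sigma^\dagger db_\sigma$ in \eqref{Eq:X}
gives $d\varphi_\sigma+\eta_\sigma=-dt_0/2r_\sigma$. The fiber coordinate is
$\tau=\sum_\sigma\varphi_\sigma-\ell t_0$, which is $\cG$-invariant modulo
$2\pi$. Therefore
\begin{equation}\label{Eq:Eta}
\hat\eta=-V\,dt_0,
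\end{equation}
and $X_0$ and $X_j$ project to $-V\p_\tau$ and
$\p_{t_j}-\eta(\p_{t_j})\p_\tau$. For $\lambda\in\Lambda$ put
$\vartheta_\lambda=\lambda t_0-\sum_{p_\sigma<\lambda}\varphi_\sigma$. Then
$g\in\cG$ multiplies $e^{\ii\vartheta_\lambda}$ by $g(\lambda)$, and
\begin{equation}\label{Eq:Theta}
d\vartheta_\lambda=\Big(\lambda+\sum_{p_\sigma<\lambda}\frac1{2r_\sigma}\Big)dt_0
+\sum_{p_\sigma<\lambda}\eta_\sigma .
\end{equation}

\section{The Up Transform}\label{Sec:Up}

\subsection{The Bow Dirac Operator}
Let $\cH^1$ be the space of sections of $\cS\otimes E$ that are $H^1$ on each
subinterval and have, at each $\lambda$, vanishing terminating components and
continuous continuing components. Let
\[
\cH=L^2(\cS\otimes E)\oplus\bigoplus_{\lambda\in\Lambda^0}W_\lambda
\oplus\bigoplus_\sigma\big(E_{p_\sigma+}\oplus E_{p_\sigma-}\big).
\]
At a point of $\cP$, put $Y_j=T_j-t_j$ and define $D:\cH^1\to\cH$ by
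\begin{equation}\label{Eq:D}
Df=\begin{pmatrix}
-f'+\ii t_0f+\slashed Yf\\
-Q_\lambda^\dagger f(\lambda)\\
B_\sigma^\dagger f(p_\sigma-)-b_\sigma^\dagger f(p_\sigma+)\\
b_\sigma^{c\dagger}f(p_\sigma-)-B_\sigma^{c\dagger}f(p_\sigma+)
\end{pmatrix}.
\end{equation}
This is the twisted operator of \cite[Sec.~4.1]{CLS}, with the line bundle of
the small representation trivialized. It is bounded, by Lemma~\ref{Lem:Pole}
and Hardy's inequality $\|f/x\|\le2\|f'\|$ for the terminating components. The
family $D$ is $\cG$-equivariant, where $g$ acts on sections by multiplication,
on $W_\lambda$ by $g(\lambda)$, and on $E_{p_\sigma\pm}$ by $g(p_\sigma\mp)$.

\begin{lemma}\label{Lem:Energy}
For $f\in\cH^1$ one has
$\|Df\|^2\ge\|f'-\ii t_0f\|^2+\sum_j\|Y_jf\|^2$.
\end{lemma}

\begin{proof}
Both sides are continuous on $\cH^1$, so we may assume that the terminating
components of $f$ vanish near the $\lambda$-points. The Nahm equations say
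that $\slashed Y'+\slashed Y^2=\sum_jY_j^2$. Hence, on a subinterval
$[s_1,s_2]$,
\begin{equation}\label{Eq:Parts}
\int|{-f'}+\ii t_0f+\slashed Yf|^2
=\int\Big(|f'-\ii t_0f|^2+\sum_j|Y_jf|^2\Big)
-\langle f,\slashed Yf\rangle\Big|_{s_1}^{s_2}.
\end{equation}
The boundary terms at $\lambda\in\Lambda^\pm$ cancel by \eqref{Eq:Cont}. The
last three rows of \eqref{Eq:D} add to $\|Df\|^2$ a nonnegative Hermitian form
$M$ in the boundary values of $f$. At $\lambda\in\Lambda^0$ it is
$Q_\lambda Q_\lambda^\dagger$. At a $p$-point, acting on $(f(p-),f(p+))$, it is
\[
\begin{pmatrix}
BB^\dagger+b^cb^{c\dagger}&-Z\\-Z^\dagger&bb^\dagger+B^cB^{c\dagger}
\end{pmatrix},\qquad
Z=Bb^\dagger+b^cB^{c\dagger}=1_\cS\otimes(\bar b_1B_1+\bar b_2B_2).
\]
By \eqref{Eq:Jump}, \eqref{Eq:Ends}, and \eqref{Eq:Small}, $\Im M$ equals
$\slashed Y(\lambda-)-\slashed Y(\lambda+)$ in the first case and
$\diag(\slashed Y(p-),-\slashed Y(p+))$ in the second. So $\Im M$ cancels the
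remaining boundary terms of \eqref{Eq:Parts}. What is left is $\Re M\ge0$.
\end{proof}

The WAF condition of \cite{CLS} excludes a nonzero parallel subbundle of $E$,
over an interval of the bow, on which the $T_j$ are constant and commute. If
$Df=0$, then $f'=\ii t_0f$ and $T_jf=t_jf$ by Lemma~\ref{Lem:Energy}. The
spinor components of a nonzero $f$ would span such a subbundle. Thus
{\em $D$ is injective at every point of $\cP$}. We make no other use of the
WAF condition.

\subsection{The Index}

\begin{theo}\label{Thm:Index}
The operator $D$ is Fredholm of index $-|\Lambda|$.
\end{theo}

\begin{proof}
Let $\cH^1_0\subset\cH^1$ consist of the sections vanishing at both ends of
every half-interval. The restriction $D_0$ of $D$ to $\cH^1_0$ takes values in
$L^2$. By Lemma~\ref{Lem:Pole} and the compactness of $H^1\subset L^2$, it
differs by a compact operator from the direct sum, over all half-intervals, of
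$-d/dx-\slashed J/x$. Diagonalizing $\slashed J$ leaves the scalar operators
\[
-\frac d{dx}-\frac\kappa x:H^1_0\to L^2,\qquad \kappa\in\{0,n,-n-1\}.
\]
Integration by parts gives
\[
\|f'+\kappa f/x\|^2=\|f'\|^2+\kappa(\kappa+1)\|f/x\|^2\ge\|f'\|^2 ,
\]
so each is injective with closed range. Its cokernel consists of the
square-integrable multiples of $|x|^\kappa$. This space is zero for
$\kappa=-n-1$ and one-dimensional otherwise. By \eqref{Eq:CG1}, the eigenvalue
$-n-1$ occurs $m_\lambda-1$ times at $\lambda\in\Lambda^\pm$.

Let $N_\lambda$ and $N_p$ denote the sums of $R(s_0+)+R(s_0-)$ over the
$\lambda$-points and over the $p$-points respectively. Then $N=N_\lambda+N_p$
is the sum of the ranks of all half-intervals, and
\begin{align*}
\ind D_0&=-2N+\textstyle\sum_{\lambda\in\Lambda^\pm}(m_\lambda-1),\\
\dim(\cH^1/\cH^1_0)&=N+\big(N_\lambda-\textstyle\sum_\lambda m_\lambda\big)+2N_p,\\
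\dim(\cH/L^2)&=|\Lambda^0|+N_p .
\end{align*}
The three terms of the second line count the free values at the midpoints, the
$\lambda$-points, and the $p$-points. Therefore $D$ is Fredholm, and
\[
\ind D=\ind D_0+\dim(\cH^1/\cH^1_0)-\dim(\cH/L^2)=-|\Lambda| .\qedhere
\]
\end{proof}

Since $D$ is a smooth family of injective Fredholm operators, the spaces
$\Ker D^\dagger\subset\cH$ form a smooth $\cG$-equivariant bundle of rank
$|\Lambda|$ over $\cP$. By definition, $\cE$ is its quotient by $\cG$. This
proves Theorem~\ref{Thm:Rank}.

Sections of $\cE$ are equivariant maps from $\cP$ to $\cH$ with values in
$\Ker D^\dagger$. The connection $A$ differentiates them horizontally and then
applies the orthogonal projection $\Pi$ onto $\Ker D^\dagger$. It is smooth on
all of $\cM$.

\section{The Instanton Connection}\label{Sec:Conn}
We estimate on the set of points of $\cP$ where $\vec t\in\mathcal C$, $r$ is
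large, and $|t_0|<1$. This set meets every $\cG$-orbit over the far part of
$\mathcal C$. At such a point we give $\cH^1$ the norm
\[
\|f\|_r^2=\|f'\|^2+r^2\|f\|^2
\]
and its antidual $\cH^{-1}$ the dual norm. We regard $D^\dagger$ as a map
$\cH\to\cH^{-1}$.

Let $v$ be a smooth function on this set with values in $\IC^N$, $L^2$, $\cH$,
or $\cH^{\pm1}$, or in the bounded operators between two of these spaces. We
write
\[
v=\cO(r^d)\qquad\text{if}\qquad
\|X_{a_1}\cdots X_{a_q}v\|\le C_q\,r^{d-q}\quad\text{for all }q\ge0 .
\]
Derivatives are taken in the fixed vector spaces; only the norms depend on
$r$. For a one-form, the notation refers to its values on the $X_a$. Three
rules follow from the Leibniz rule.
\begin{enumerate}
\item If $v=\cO(r^d)$, then $dv=\cO(r^{d-1})$.
\item Orders add under products and are preserved by adjoints.
\item If $v=\cO(1)$ has a uniformly bounded inverse, then $v^{-1}=\cO(1)$.
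\end{enumerate}
A smooth function of $\vec t$ that is homogeneous of degree $d$ is
$\cO(r^d)$, and translating it by $\nu_\sigma$ changes it by $\cO(r^{d-1})$.

\subsection{The Green's Function}

\begin{lemma}\label{Lem:Green}
The operators $D:\cH^1\to\cH$ and $G=(D^\dagger D)^{-1}:\cH^{-1}\to\cH^1$ are
$\cO(1)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:X} and induction, $t_a=\cO(r)$ and $b_\sigma=\cO(r^{1/2})$. The
inclusion $\cH^1\to L^2$ is $\cO(r^{-1})$. Evaluation at a point is
$\cO(r^{-1/2})$, since $\sup|f|^2\le C(\|f\|\|f'\|+\|f\|^2)$. The terms of
\eqref{Eq:D} that involve neither $t_a$ nor $b_\sigma$ form a fixed bounded
operator. Hence $D=\cO(1)$.

In the representation of spin $n$ we have $\sum_jJ_j^2=n(n+1)$ and
$\|\sum_jt_jJ_j\|=nr$. So, pointwise,
\[
\sum_j\Big|\Big(\frac{J_j}x+t_j\Big)f\Big|^2
\ge\Big(\frac{n(n+1)}{x^2}-\frac{2nr}{|x|}+r^2\Big)|f|^2
\ge\frac{r^2}{n+1}|f|^2 .
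\]
This applies to the terminating components and, with $n=0$, to all others. By
Lemma~\ref{Lem:Pole}, $Y_j$ differs from $-(J_j/x+t_j)$ by a bounded function.
Lemma~\ref{Lem:Energy} now gives $\|Df\|\ge c\|f\|_r$ for large $r$, with
$c>0$ fixed. Thus $D^\dagger D=\cO(1)$ has a uniformly bounded inverse, and
rule (3) applies.
\end{proof}

\subsection{Approximate Solutions}

\begin{lemma}\label{Lem:Model}
Over $\mathcal C$ there are smooth $\cH$-valued functions $\Psi_\lambda$ on
$\cP$, for $\lambda\in\Lambda$, with disjoint supports on the bow and with the
following properties.
\begin{enumerate}
\item[(a)] $\Psi_\lambda(gz)=g(\lambda)^{-1}g\,\Psi_\lambda(z)$ for $g\in\cG$
and $z\in\cP$.
\item[(b)] $\Psi_\lambda=\cO(1)$ and $\|\Psi_\lambda\|^2=1+\cO(r^{-1})$.
\item[(c)] $D^\dagger\Psi_\lambda=\cO(r^{-1})$ in $\cH^{-1}$.
\item[(d)] $\langle\Psi_\lambda,d\Psi_\lambda\rangle
=\ii\Delta_\lambda\big(\frac{dt_0}{2r}+\omega\big)+\cO(r^{-2})$.
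\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=s-\lambda$. Fix a smooth cutoff $\chi(x)$ equal to $1$ near $0$. Take
its support inside the two half-intervals at $\lambda$ and away from their
other ends.

Suppose $\lambda\in\Lambda^\pm$, and write $m=m_\lambda=2n+1$. Identify the
terminating components with $\mathrm{Sym}^{m-1}\cS$. Let
$\xi\in\mathrm{Sym}^m\cS\subset\cS\otimes\mathrm{Sym}^{m-1}\cS$ be
$(\zeta^c)^{\otimes m}$ if $\lambda\in\Lambda^+$ and $\zeta^{\otimes m}$ if
$\lambda\in\Lambda^-$. By \eqref{Eq:CG1} and \eqref{Eq:Zeta},
\[
\slashed J\xi=n\xi,\qquad \slashed t\xi=\mp r\xi,\qquad
\xi^\dagger d\xi=\ii\Delta_\lambda\omega .
\]
Define $y=0$ for $\pm x<0$, and
\[
y=\sqrt{\frac{(2r)^m}{(m-1)!}}\;|x|^ne^{-r|x|+\ii t_0x}\,\xi
\quad\text{for }\pm x>0,\qquad \Psi_\lambda=\chi y\in L^2 .
\]
If $\lambda\in\Lambda^0$, define instead
\[
y=\frac12\Big(\operatorname{sgn}x-\frac{\slashed t}r\Big)
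e^{-r|x|+\ii t_0x}\,Q_\lambda(1),\qquad
\Psi_\lambda=(\chi y,1)\in L^2\oplus W_\lambda .
\]
In both cases
\begin{equation}\label{Eq:Model}
y'-\ii t_0y-\frac{\slashed J}xy-\slashed ty=0\qquad(x\ne0).
\end{equation}
Property (a) holds because $g$ changes $e^{\ii t_0x}$ by the factor
$e^{\ii\theta'x}=g(s)/g(\lambda)$.

Applying $X_a$ to $y$ either differentiates a homogeneous function of
$\vec t$, or brings down $x$ times such a function of degree zero. Each factor
$x$ contributes $r^{-1}$ to the $L^2(\IR)$ norm. Hence $y=\cO(1)$ with
$\|y\|=1$ for $\lambda\in\Lambda^\pm$, while $y=\cO(r^{-1/2})$ for
$\lambda\in\Lambda^0$. The functions $(1-\chi)y$ and $\chi'y$ are
exponentially small in $r$, with all their $X_a$-derivatives. This proves (b).

For (c), integrate $\langle\Psi_\lambda,Df\rangle$ by parts. The boundary term
is $\langle y(0+),f(\lambda+)\rangle-\langle y(0-),f(\lambda-)\rangle$. For
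$\lambda\in\Lambda^\pm$ it vanishes, since $y$ is bounded and has only
terminating components. For $\lambda\in\Lambda^0$ it equals
$\langle Q_\lambda(1),f(\lambda)\rangle$, which cancels the contribution of
$W_\lambda$. By \eqref{Eq:Model}, therefore,
\[
D^\dagger\Psi_\lambda=\chi'y+\slashed u\,\chi y .
\]
This is $\cO(1)$ in $L^2$ by Lemma~\ref{Lem:Pole}, and the inclusion
$L^2\to\cH^{-1}$ is $\cO(r^{-1})$.

For (d) with $\lambda\in\Lambda^0$, we have $\Delta_\lambda=0$ and
$\langle\chi y,d(\chi y)\rangle=\cO(r^{-1/2})\,\cO(r^{-3/2})$. For
$\lambda\in\Lambda^\pm$, the real factor $|y|$ has unit norm and so
contributes nothing. Thus
\[
\langle y,dy\rangle=\ii\,dt_0\int x|y|^2dx+\xi^\dagger d\xi
=\pm\ii\frac m{2r}\,dt_0+\ii\Delta_\lambda\omega ,
\]
and $\pm m=\Delta_\lambda$.
\end{proof}

\subsection{Asymptotic Form of the Connection}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Regard the $\Psi_\lambda$ as the columns of a map $\Psi:\IC^\Lambda\to\cH$. By
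Lemmas~\ref{Lem:Green} and~\ref{Lem:Model},
\[
\Pi\Psi=\Psi-DGD^\dagger\Psi=\Psi+\cO(r^{-1}),\qquad
h:=(\Pi\Psi)^\dagger\Pi\Psi=1+\cO(r^{-1}).
\]
By the chain rule $h^{-1/2}=1+\cO(r^{-1})$, so
\[
U:=\Pi\Psi\,h^{-1/2}=\Psi+\cO(r^{-1}).
\]
The columns $U_\lambda$ are orthonormal vectors in $\Ker D^\dagger$. By
Theorem~\ref{Thm:Rank} they form a basis. Rules (1) and (2) give
\begin{equation}\label{Eq:Key}
U^\dagger dU=\Psi^\dagger d\Psi+\cO(r^{-2})
=\ii\,\diag\Big(\Delta_\lambda\Big(\frac{dt_0}{2r}+\omega\Big)\Big)+\cO(r^{-2}),
\end{equation}
where the second equality uses (d) and the disjointness of the supports.

Under $g\in\cG$ the matrix $h$ is conjugated by $\diag g(\lambda)$, so the
$U_\lambda$ transform as in (a). Hence the functions
$e^{\ii\vartheta_\lambda}U_\lambda$ are equivariant, and they form a unitary
frame of $\cE$. In this frame
\[
A_{\mu\lambda}=\ii\,\delta_{\mu\lambda}\,d\vartheta_\lambda
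+e^{\ii(\vartheta_\lambda-\vartheta_\mu)}(U^\dagger dU)_{\mu\lambda}.
\]
Substitute \eqref{Eq:Theta} and \eqref{Eq:Key}, and use
$1/r_\sigma=1/r+\cO(r^{-2})$ and $\eta_\sigma=\omega+\cO(r^{-2})$. The result is
\[
A_{\mu\lambda}=\ii\,\delta_{\mu\lambda}
\Big(\Big(\lambda+\frac{\hat m_\lambda}{2r}\Big)dt_0+\hat m_\lambda\omega\Big)
+e^{\ii(\vartheta_\lambda-\vartheta_\mu)}\,\cO(r^{-2}).
\]
By \eqref{Eq:Eta} this is \eqref{Eq:Main}. Since $d\vartheta_\lambda=\cO(1)$,
all $X_a$-derivatives of the error are $O(r^{-2})$. The same then holds for
its coordinate derivatives, as $\p_\tau$ and $\p_{t_j}$ are combinations of
the $X_a$ with $\cO(1)$ coefficients. None of the estimates depends on the
direction of the axis.

Equation \eqref{Eq:Atau} follows from $\hat\eta(\p_\tau)=1$ and
$\omega(\p_\tau)=0$. At bounded distance from the axis $\alpha=O(r^{-1})$, so
$\omega=O(r^{-2})$, and its derivatives are $O(r^{-2})$ by homogeneity. The
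same is true of $\eta=k\omega+\cO(r^{-2})$. This gives \eqref{Eq:At}.

Finally, the diagonal term of \eqref{Eq:Main} is bounded and its exterior
derivative is $O(r^{-2})$. Hence $F_A=dA+A\wedge A=O(r^{-2})$. Finitely many
cones cover the end of $\cM$, whose volume grows like $r^3$, and $A$ is smooth
on the compact remainder. Thus $F_A\in L^2$.
\end{proof}

\begin{remark}\label{Rem:Cone}
In general no frame satisfies \eqref{Eq:At} on an entire cone. Consider the
cap of radius $r$ given by $\tau=0$ and $\alpha\le\alpha_0$. By
\eqref{Eq:Main} and Stokes' theorem, the flux of $\operatorname{tr}F_A$
through it tends to
\[
-2\pi\ii\,\sin^2(\alpha_0/2)\sum_\lambda\Big(\hat m_\lambda-\frac{k\lambda}\ell\Big).
\]
A frame with $A(\p_{t_j})=O(r^{-2})$ on the cone would make this limit zero.
It is nonzero already for $R\equiv0$ and a single point $\lambda\in(0,p_1)$.
\end{remark}

\section{Conclusion}
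The rank, the finite action, and the asymptotic form of the Up transform follow
from Lemmas~\ref{Lem:Pole} and~\ref{Lem:Energy}, an index count, and the
comparison \eqref{Eq:Key}. The argument also shows where the two parts of
$\hat m_\lambda$ come from. The rank jump $\Delta_\lambda$ is $2r$ times the
mean displacement of the approximate solution from $\lambda$. The number of
$p$-points preceding $\lambda$ enters through the phase $\vartheta_\lambda$
that makes this solution equivariant.

\end{document}
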